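\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{padicthm}{Theorem 3$'$}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lb}{\overline L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The exact defect in logarithmic equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\kappa$ be an algebraic number of degree $d$ on the unit circle. We prove that the limits of the averages of $\log|z-\kappa|$ over the conjugates of algebraic numbers of small height fill exactly the interval $[-\frac d2h(\kappa),0]$. Schefer had constructed a sequence with upper limit at most $-h(\kappa)$. Every value is reached by units of degree $n$ and height $O(\log n/n)$, and there are analogues for every $\kappa$ and every place. We then determine all possible limits, for all divisors and all places simultaneously, for small points on projective varieties of any dimension in the setting of Yuan's equidistribution theorem. In particular, the sufficient condition of Chambert-Loir and Thuillier for logarithmic equidistribution is necessary at each single place.
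\end{abstract}

\section{Introduction}
Let $h$ be the absolute logarithmic Weil height. If $\alpha$ has degree $n$ and minimal polynomial $P$ over $\mathbb Z$, then $nh(\alpha)$ is the logarithmic Mahler measure $m(P)$, the mean of $\log|P|$ on the unit circle. A sequence of algebraic numbers is \emph{strict} if no number occurs in it infinitely often, and \emph{small} if its heights tend to zero. For a place $\nu$ of $\Q$ and a function $\varphi$ defined at the conjugates of $\alpha$ in $\overline{\Q_\nu}$ we put
$$A_\nu(\varphi,\alpha)=\frac1{[\Q(\alpha):\Q]}\sum_{\sigma:\Q(\alpha)\to\overline{\Q_\nu}}\varphi(\sigma(\alpha)).$$
When taking limits we ignore finitely many undefined terms. The starting point is a theorem of Bilu \cite{Bilu}.

\begin{theorem}[Bilu]\label{thm:Bilu}
If $(\alpha_n)$ is strict and small and $\varphi:\mathbb C^\times\to\mathbb R$ is bounded and continuous, then $A_\infty(\varphi,\alpha_n)$ tends to the mean of $\varphi$ on the unit circle.
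\end{theorem}

Now let $\kappa$ be algebraic and $\varphi_\kappa(z)=\log|z-\kappa|$. The mean of this unbounded function is $\log^+|\kappa|=\log\max\{1,|\kappa|\}$. The conclusion of Theorem \ref{thm:Bilu} survives when $\kappa$ is zero or a root of unity, see \cite{CLT,BM}. Autissier \cite{Aut} found that it fails for $\kappa=2$. For $|\kappa|\ne0,1$, R. Baker and Masser obtained a limiting error of $|\log|\kappa||$ in Theorem 1.12 of \cite{BM}. The unit circle was treated by Schefer in Theorem 3 of \cite{Sch}.

\begin{theorem}[Schefer]\label{thm:Sch}
Let $\kappa$ be algebraic of degree $d$, with $|\kappa|=1$, and not a root of unity. There is a strict small sequence $(\alpha_n)$ for which all limit points of $A_\infty(\varphi_\kappa,\alpha_n)$ lie in $[-d(h(\kappa)+\log2),-h(\kappa)]$.
\end{theorem}

These results tell us for which $\kappa$ equidistribution fails. Our first theorem says exactly by how much it can fail. For $\kappa\in\overline\Q\subseteq\overline{\Q_\nu}$ let
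$$d=[\Q(\kappa):\Q],\qquad d_\nu=[\Q_\nu(\kappa):\Q_\nu],\qquad
I_\nu(\kappa)=\Big[\log^+|\kappa|_\nu-\frac d{d_\nu}h(\kappa),\ \log^+|\kappa|_\nu\Big].$$

\begin{theorem}\label{thm:kappa}
Let $\kappa\in\mathbb C^\times$ be algebraic.
\begin{enumerate}
\item[(a)] For every strict small sequence $(\alpha_n)$, the distance from $A_\infty(\varphi_\kappa,\alpha_n)$ to $I_\infty(\kappa)$ tends to zero.
\item[(b)] For every $\lambda\in I_\infty(\kappa)$ there is $C>0$ with the following property. For every $n\ge C$ there is an algebraic unit $\alpha_n$ of degree $n$, whose minimal polynomial over $\mathbb Z$ has coefficients bounded by $C$, such that
$$|A_\infty(\varphi_\kappa,\alpha_n)-\lambda|\le\frac Cn\qquad\text{and}\qquad h(\alpha_n)\le\frac{\log n+C}{2n}.$$
\end{enumerate}
\end{theorem}

In the situation of Theorem \ref{thm:Sch} the set of limits is therefore $[-\frac d2h(\kappa),0]$. The height bound also improves on \cite{Sch}, where a number of degree $n$ has height $O(n^{-1/2})$. We do not know whether the term $\log n$ can be removed.

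\paragraph{The $p$-adic analogue.}
Schefer also proved Theorem \ref{thm:Sch} for $\varphi_\kappa(z)=\log|z-\kappa|_p$ with $|\kappa|_p=1$. Its sharp form is as follows.

\begin{padicthm}
Let $0\ne\kappa\in\overline\Q\subseteq\overline{\Q_p}$. If $|\kappa|_p=1$, Theorem \ref{thm:kappa} holds with $p$ in place of $\infty$. If $|\kappa|_p\ne1$, it holds after also replacing ``algebraic unit'' by ``algebraic number''.
\end{padicthm}

The closest recent work is that of Qu and Yang, see Section 1.3 of \cite{QY}. They construct points on curves with prescribed limiting heights and distributions which, outside a set of ``loose'' places, stay away from finitely many given points. Together with the product formula, this gives the left endpoint of $I_\nu(\kappa)$ as a limit whenever all other places can be ruled out by keeping the conjugates of $\alpha_n$ away from $\kappa$. By Theorem \ref{thm:Bilu}, this is impossible at an infinite place where $\kappa$ has absolute value one. We prescribe the error at each place instead.

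\paragraph{All divisors and all places, in any dimension.}
Let $K$ be a number field. For a place $v$ let $|\cdot|_v$ extend the usual absolute value on $\Q$, and let $n_v=[K_v:\Q_v]/[K:\Q]$. All heights and arithmetic intersection numbers are formed with these weights.

Let $X$ be a normal, geometrically integral, projective variety over $K$ of dimension $g\ge1$. Let $\Lb$ be an ample line bundle with a semipositive adelic metric in the sense of Zhang \cite{Zh2}. A sequence in $X(\overline K)$ is \emph{generic} if every proper closed subset contains only finitely many of its terms, and \emph{small} if $h_{\Lb}$ tends to zero along it. We assume throughout that
\begin{equation}\label{eq:H}
h_{\Lb}\ge0\text{ on }X(\overline K),\text{ and a generic small sequence exists.}
\end{equation}
This covers the Weil height, N\'eron--Tate heights, and the canonical heights of all polarized dynamical systems. By Theorem 6.6 of \cite{Bal} it is, up to scaling the metric, exactly the hypothesis of the equidistribution theorems of Yuan \cite{Yuan} and of Chambert-Loir and Thuillier \cite{CLT}.

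Let $\mu_v=c_1(\Lb)_v^g/\deg_L X$ be the equidistribution measure on the analytic space $X_v^{\rm an}$. Let $A_v(\varphi,x)$ be the average of $\varphi(\sigma(x))$ over the $K$-embeddings $\sigma:K(x)\to\overline{K_v}$. A \emph{Green function} at $v$ for a Cartier divisor $E$ is a function $-\log\|s_E\|_v$, where $s_E$ is the canonical rational section of $\OO(E)$ and the metric is continuous. For example, $-\log|f|_v$ is a Green function for $\dv f$. For a prime divisor $D$ of the $K$-variety $X$ we put
$$\beta(D)=\frac{(\Lb^g\cdot D)}{\deg_LX}\ge0.$$
We call a family of real numbers $\delta=(\delta_v(D))_{v,D}$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\delta_v(D)\ge0\quad\text{and}\quad\sum_v n_v\delta_v(D)\le\beta(D)\qquad\text{for every prime divisor }D.
\end{equation}
We extend $\beta$ and $\delta_v$ linearly to all divisors. A generic small sequence $(x_k)$ \emph{has defect $\delta$} if
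\begin{equation}\label{eq:defect}
\lim_{k\to\infty}A_v(\varphi,x_k)=\int\varphi\,d\mu_v+\delta_v(E)
\end{equation}
for every place $v$, every Cartier divisor $E$ and every Green function $\varphi$ for $E$ at $v$. Our main result is that \eqref{eq:adm} is the only constraint on the defect.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:H}.
\begin{enumerate}
\item[(a)] Every generic small sequence has a subsequence with an admissible defect.
\item[(b)] Every admissible family is the defect of a generic small sequence.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:CLT}
Let $E$ be an effective Cartier divisor and $\varphi$ a Green function for $E$ at a place $v$. The limit points of $A_v(\varphi,x_k)-\int\varphi\,d\mu_v$, taken over all generic small sequences, fill exactly $[0,\beta(E)/n_v]$. In particular, these differences tend to zero for all such sequences if and only if $(\Lb^g\cdot E)=0$.
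\end{corollary}

\begin{corollary}\label{cor:Mahler}
Let $P\in\mathbb Z[T_1,\dots,T_g]$ have coprime coefficients and logarithmic Mahler measure $m(P)$. The limit points of $A_\nu(\log|P|_\nu,x_k)$, taken over all generic small sequences in $\Gm^g(\overline\Q)$, fill exactly $[0,m(P)]$ if $\nu=\infty$, and $[-m(P),0]$ if $\nu$ is finite.
\end{corollary}

The implication ``if'' in Corollary \ref{cor:CLT} is Th\'eor\`eme 1.2 of \cite{CLT}, and Theorem \ref{thm:main}(a) follows by the same method. The new part is (b). In its direction, Proposition 8.1 of \cite{CLT}, suggested by Autissier, shows that a generic small sequence which is $S$-integral with respect to a divisor of positive height violates logarithmic equidistribution at some place of $S$. Integral points of controlled height are constructed in \cite{Aut2}. Our results do not address sequences of torsion points, for which see \cite{JLS}, or the more general heights of \cite{BS}.

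\paragraph{Proof strategy.}
Schefer finds a polynomial which is small at $\kappa$ by Minkowski's theorem, and then has to exclude that its value is zero. We choose the value first, with the desired size at each place, and represent it as $P(\kappa)$. Subtracting a multiple of the minimal polynomial of $\kappa$ makes the coefficients of $P$ bounded. This rounding is in the spirit of Fekete and Szeg\H o \cite{FS}; see \cite{ATZ} for related questions on bounded digits. It preserves congruences, which gives irreducibility.

In higher dimension we embed $X$ in a projective space so that the Weil height approximates a multiple of $h_{\Lb}$, and we cut $X$ by $g$ hyperplanes. The norm of a rational function along the intersection is a product of powers of Chow forms, evaluated at the coefficients of the hyperplanes. We move these coefficients along a monomial curve and apply the result in one variable. Further congruences make the intersection a single Galois orbit.

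\paragraph{Organisation of the article.}
Section \ref{sec:prep} contains three lemmas and the results we quote from Arakelov theory. Section \ref{sec:one} treats one variable and uses no Arakelov theory. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}. The appendix constructs the projective embeddings.

\section{Preparation}\label{sec:prep}

\begin{definition}
We write $\OO_K$ and $\OO_v$ for the rings of integers of $K$ and $K_v$. Let $R$ be a nonzero polynomial over $\overline{K_v}$. If $v$ is infinite, $m_v(R)$ is the mean of $\log|R|_v$ on the unit torus. If $v$ is finite, it is the logarithm of the largest absolute value of a coefficient. For $R$ defined over $K$ we put $\hgt(R)=\sum_vn_vm_v(R)$. For $u\in\Gm^M(\overline K)$ we put $h(u)=\sum_jh(u_j)$.
\end{definition}

The function $m_v$ is additive on products, so it extends to rational functions. We have $m_v(T-\kappa)=\log^+|\kappa|_v$. Hence in one variable $\hgt(R)$ is the sum of the heights of the roots of $R$, counted with multiplicity.

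The first lemma is a standard step in the proof of strong approximation, see \cite{Cas}.

\begin{lemma}\label{lem:cover}
There is $c_K>0$ such that, for every idele $t$ of $K$ with $\prod_v|t_v|_v^{n_v}\ge c_K$ and every adele $\xi$, some $y\in K$ satisfies $|y-\xi_v|_v\le|t_v|_v$ for all $v$.
\end{lemma}
\begin{proof}
The adeles modulo $K$ are compact, so there is one idele $t'$ for which the conclusion holds for all $\xi$. If $c_K$ is large, the adelic Minkowski theorem gives $\gamma\in K^\times$ with $|\gamma t'_v|_v\le|t_v|_v$ for all $v$. Apply the conclusion to $t'$ and $\xi/\gamma$, and multiply by $\gamma$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Sigma$ be a finite set of finite places of $K$, with nonempty open sets $\Omega_q\subseteq\OO_q^\times$ for $q\in\Sigma$. Let $q_0\notin\Sigma$ be a finite place and $\Sigma'=\Sigma\cup\{q_0\}$. There is $N_0\in\mathbb N$, whose prime divisors are exactly the primes below $\Sigma'$, and for each $n\ge4$ a monic $Q_n\in\OO_K[T]$ of degree $n$ with $Q_n(0)=1$, with the following property. If $P\in K[T]$ is monic of degree $n$ and $P-Q_n\in N_0\OO_q[T]$ for all $q\in\Sigma'$, then $P$ is irreducible over $K$ and has a root in every $\Omega_q$.
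\end{lemma}
\begin{proof}
Choose $\omega_q\in\Omega_q$, and then $N_0$ such that $\omega_q+N_0\OO_q\subseteq\Omega_q$ for $q\in\Sigma$. For at least one $\gamma\in\{0,1\}$ the polynomial $G_q=T^{n-1}+\gamma T-\omega_q^{-1}$ takes a unit value at $\omega_q$. By Hensel's lemma, every polynomial congruent to $(T-\omega_q)G_q$ modulo $N_0\OO_q[T]$ has a root in $\Omega_q$.

Let $\mathbb F_s$ be the residue field at $q_0$. At least $s^{n-1}$ elements of $\mathbb F_{s^n}$ have norm $(-1)^n$, and fewer than $2s^{n/2}\le s^{n-1}$ have degree less than $n$. So there is a monic irreducible polynomial of degree $n$ over $\mathbb F_s$ with constant term $1$.

All these local polynomials are monic with constant term $1$. The Chinese remainder theorem, applied to the other coefficients, gives $Q_n$.
\end{proof}

Next we need a local form of Hilbert's irreducibility theorem for points of arbitrary degree. The argument with Frobenius classes is classical, compare \cite{Eke}.

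\begin{lemma}\label{lem:Hilbert}
Let $U\subseteq\Gm^M$ be a nonempty open subvariety over $K$ and let $Y\to U$ be finite \'etale with $Y$ integral. There are a nonempty finite set $\Sigma$ of finite places, avoiding any given finite set, and nonempty open sets $\Omega_q\subseteq U(K_q)\cap(\OO_q^\times)^M$ with the following property. Suppose that $u\in\Gm^M(\overline K)$ and that for each $q\in\Sigma$ some $K$-embedding $K(u)\to K_q$ sends $u$ into $\Omega_q$. Then $u\in U$, and the fibre $Y_u$ is irreducible over $K(u)$.
\end{lemma}
\begin{proof}
Passing to the Galois closure, we may assume that the cover is Galois with group $G$. A fibre $Y_u$ defines, up to conjugation, a homomorphism $\rho_u:\mathrm{Gal}(\overline K/K(u))\to G$, which is surjective exactly when $Y_u$ is irreducible. By Hilbert's theorem $\rho_{u_0}$ is surjective for some $u_0\in U(K)$.

By Chebotarev's theorem we can choose distinct places $q=q(\gamma)$ for $\gamma\in G$, outside the given set, such that $u_0\in(\OO_q^\times)^M$ and $\rho_{u_0}$ maps a decomposition group at $q$ onto a conjugate of $\langle\gamma\rangle$. By Krasner's lemma, the $G$-torsors $Y_{u'}$ over $K_q$ are all isomorphic for $u'$ in a neighbourhood $\Omega_q$ of $u_0$. For $u$ as in the statement, the image of $\rho_u$ therefore meets every conjugacy class of $G$. A finite group is not the union of the conjugates of a proper subgroup, so $\rho_u$ is surjective.
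\end{proof}

We now state the results needed in Section \ref{sec:main}. The \emph{distance} between two adelic metrics on a line bundle is $\sum_vn_v\sup|\log(\|\cdot\|_v/\|\cdot\|'_v)|$. Let $Z$ be an integral projective variety of dimension $r$ over a number field and $\overline H$ a semipositive adelic line bundle on it.

\begin{enumerate}
\item[(F1)] (Zhang \cite{Zh2}, Section 1.) Let $H$ be ample. The quotient $(\overline H^{r+1}\cdot Z)/((r+1)\deg_HZ)$ is at least $\inf h_{\overline H}$, and at most the lower limit of $h_{\overline H}$ along any generic sequence. It changes by at most $\epsilon$ if the metric is replaced by a semipositive one at distance at most $\epsilon$. In particular, \eqref{eq:H} gives $(\Lb^{g+1}\cdot X)=0$ and $\beta(D)\ge0$.

\item[(F2)] (\cite{CLT}, Th\'eor\`eme 1.4.) Let $\overline H'$ be a difference of semipositive adelic line bundles and $s\ne0$ a section of $H'$. Then $\log\|s\|_v$ is integrable for the measure $c_1(\overline H)_v^r$, which is positive of mass $\deg_HZ$, and
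$$(\overline H^r\cdot\dv s)=(\overline H^r\cdot\overline H'\cdot Z)+\sum_vn_v\int\log\|s\|_v\,c_1(\overline H)_v^r.$$

\item[(F3)] (Yuan \cite{Yuan}; in this form, Theorem 2 of \cite{BS} and the height formula after it, with a constant sequence of approximations.) Assume \eqref{eq:H} and let $\pi:X'\to X$ be a projective resolution of singularities. The Galois orbits of a generic small sequence $(x_k)$, lifted to $X'$, equidistribute at each $v$ towards $\mu'_v=c_1(\pi^*\Lb)_v^g/\deg_LX$, whose image on $X_v^{\rm an}$ is $\mu_v$. For every $\overline H'$ on $X'$ as in (F2), the heights $h_{\overline H'}(x_k)$ tend to $((\pi^*\Lb)^g\cdot\overline H'\cdot X')/\deg_LX$.

\item[(F4)] (\cite{BGS}, Section 4.3.) Let $Z\subseteq\mathbb P^N$ have Chow form $R_Z$, and let $\overline{\OO(1)}$ carry the maximum metric, which defines the Weil height. Then
$$|\hgt(R_Z)-(\overline{\OO(1)}^{r+1}\cdot Z)|\le c(N)\deg Z,$$
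where $c(N)$ depends only on $N$. The reference gives an exact formula for the Fubini--Study metric and means over spheres. Passing to the maximum metric and means over the torus costs $O_N(\deg Z)$.
\end{enumerate}

\section{Proof of Theorems \ref{thm:kappa} and 3$'$}\label{sec:one}
For later use we work with several points over a number field $K$. Let $\kappa_1,\dots,\kappa_r\in\overline K^\times$ be pairwise non-conjugate over $K$ and put $K_i=K(\kappa_i)$. For each $i$ fix a finite set $S_i$ of places of $K_i$ and numbers $\delta_{i,w}\ge0$ with
\begin{equation}\label{eq:budget}
\sum_{w\in S_i}n_w\delta_{i,w}\le h(\kappa_i).
\end{equation}
Here $n_w$ is the weight for the field $K_i$. We put $\delta_{i,w}=0$ at all other places, and we may then assume that $S_i$ contains the infinite places. Let
$$\rho_{i,w}=\max\{1,|\kappa_i|_w\}\exp(-\delta_{i,w}).$$
Condition \eqref{eq:budget} says that $\prod_w\rho_{i,w}^{n_w}\ge1$. We call $P\in\OO_K[T]$ of degree $n$ \emph{$C$-adapted} if its coefficients have absolute value at most $C$ at all infinite places and
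$$\big|\log|P(\kappa_i)|_w-n\log\rho_{i,w}\big|\le C\qquad\text{for all $i$ and all }w\in S_i.$$
We first find adapted polynomials in a congruence class, and then make them irreducible.

\begin{lemma}\label{lem:adapted}
There is $a\in\mathbb N$ such that for all $b,N\in\mathbb N$ there is $C>0$ with the following property. Let $Q\in\OO_K[T]$ have degree $n\ge C$ and leading and constant coefficient $b$. Suppose that
\begin{equation}\label{eq:compat}
|Q(\kappa_i)|_w\le|aN|_w\max\{1,|\kappa_i|_w\}^n\qquad\text{for all $i$ and all finite }w\in S_i.
\end{equation}
Then there is a $C$-adapted $P\equiv Q\pmod N$ of degree $n$ with leading and constant coefficient $b$.
\end{lemma}
\begin{proof}
Let $F\in\OO_K[T]$ have the $K$-conjugates of the $\kappa_i$ as simple roots and no other roots, and let $e=\deg F$. Consider the algebra $\mathcal A=K[T]/(F)=\prod_iK_i$, its invertible element $\kappa=(\kappa_i)_i$, and $\OO=\prod_i\OO_{K_i}$. Both $\kappa,\dots,\kappa^e$ and $\kappa^{-1},\dots,\kappa^{-e}$ are $K$-bases of $\mathcal A$. Choose $a$ such that $a\OO$ lies in the $\OO_K$-span of each of them. Let $n\ge e+2$. In what follows, all bounds are independent of $n$ and $Q$.

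\emph{Step 1: choosing the value.} Fix $i$. We define an adele $\xi$ and an idele $t$ of $K_i$, using a constant $B>0$.
\begin{itemize}
\item For finite $w\notin S_i$, let $\xi_w=Q(\kappa_i)$ and choose $t_w$ with $|t_w|_w=|aN|_w\rho_{i,w}^n$.
\item For finite $w\in S_i$, let $\xi_w$ have the largest possible absolute value not exceeding $|aN|_w\rho_{i,w}^n$. Let $t_w=\varpi_w\xi_w$, where $\varpi_w$ is a uniformizer.
\item For infinite $w$, let $t_w=B\rho_{i,w}^n$ and $\xi_w=2t_w$.
\end{itemize}
By \eqref{eq:budget},
$$\prod_w|t_w|_w^{n_w}\ge\frac B{aN}\prod_{w\in S_i\text{ finite}}|\varpi_w|_w^{2n_w}.$$
So for a fixed large $B$, Lemma \ref{lem:cover} gives $y_i\in K_i$ with $|y_i-\xi_w|_w\le|t_w|_w$ for all $w$. We have $|y_i|_w=|\xi_w|_w$ for finite $w\in S_i$, and $t_w\le|y_i|_w\le3t_w$ for infinite $w$. Hence
\begin{equation}\label{eq:size}
\log|y_i|_w=n\log\rho_{i,w}+O(1)\qquad(w\in S_i).
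\end{equation}
At every finite place we have $|y_i-Q(\kappa_i)|_w\le|aN|_w\max\{1,|\kappa_i|_w\}^n$; for $w\in S_i$ this uses \eqref{eq:compat}. Thus $y=(y_i)_i$ satisfies $y-Q(\kappa)\in aN(\OO+\kappa^n\OO)$. By the choice of $a$ there are $c_j,c_j'\in\OO_K$ such that
$$P_1=Q+N\sum_{j=1}^e(c_jT^j+c_j'T^{n-j})$$
satisfies $P_1(\kappa)=y$.

\emph{Step 2: bounding the coefficients.} Let $v$ be an infinite place of $K$. In the factor $K_{i,w}$ of $\mathcal A\otimes_KK_v$, the element $y-b-b\kappa^n$ has absolute value $O(\max\{1,|\kappa_i|_w\}^n)$. Separating the factors with $|\kappa_i|_w\le1$ from the others, we write it as $z+\kappa^nz'$ with $z$ and $z'$ bounded. Expanding $z$ in the first basis and $z'$ in the second gives a polynomial
$$P_v=b+bT^n+\sum_{j=1}^e(c_{v,j}T^j+c_{v,j}'T^{n-j})\in K_v[T]$$
with bounded coefficients and $P_v(\kappa)=y$.

Since $F(0)\neq0$, we have $P_1-P_v=TFG_v$ with $G_v\in K_v[T]$ of degree at most $n-e-2$. As $N\OO_K$ is a lattice in $\prod_{v\mid\infty}K_v$, there is $G\in N\OO_K[T]$ of degree at most $n-e-2$ such that every $G_v-G$ has bounded coefficients. Put
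$$P=P_1-TFG=P_v+TF(G_v-G).$$
The first expression shows that $P\equiv Q\pmod N$, that the extreme coefficients are $b$, and that $P(\kappa)=y$. The second shows that the coefficients are bounded, because $F$ is fixed. We conclude by \eqref{eq:size}.
\end{proof}

\begin{proposition}\label{pr:one}
Let $\Sigma$ be a finite set of finite places of $K$ whose residue characteristics do not occur in any $S_i$. For $q\in\Sigma$ let $\Omega_q\subseteq\OO_q^\times$ be open and nonempty. There are $b\in\mathbb N$ and $C>0$ such that for every $n\ge C$ there is a $C$-adapted polynomial $P$ of degree $n$ which is irreducible over $K$, has leading and constant coefficient $b$, and has a root in every $\Omega_q$. Its roots $\alpha$ satisfy
\begin{equation}\label{eq:height}
nh(\alpha)\le\log(C\sqrt{n+1}).
\end{equation}
If $|\kappa_i|_w=1$ for all $i$ and all finite $w\in S_i$, one can take $b=1$.
\end{proposition}
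\begin{proof}
Choose a finite place $q_0$ whose residue characteristic occurs neither in $\Sigma$ nor in any $S_i$. Take $N_0$ and $Q_n$ from Lemma \ref{lem:local} and $a$ from Lemma \ref{lem:adapted}. Then $|N_0|_w=1$ for all finite $w\in S_i$.

In general, let $b=a$ and $Q=aQ_n$, and let $N$ be a power of $N_0$ with $N/a\in N_0\OO_q$ for all $q\in\Sigma'$. Then \eqref{eq:compat} holds. Lemma \ref{lem:adapted} gives $P$, and Lemma \ref{lem:local} applies to $P/a$.

Now suppose that $|\kappa_i|_w=1$ for all finite $w\in S_i$. For a place $v$ of $K$ below such a $w$, let $F_v$ be the product of the minimal polynomials over $K_v$ of the elements $\kappa_i\in K_{i,w}$ with $w\in S_i$ and $w\mid v$. It is monic, lies in $\OO_v[T]$, and $F_v(0)$ is a unit. For large $n$ the Chinese remainder theorem gives a monic $Q\in\OO_K[T]$ of degree $n$ with $Q(0)=1$ and $Q\equiv Q_n\pmod{N_0}$, such that for all these $v$
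$$Q\equiv F_v\cdot\big(T^{n-\deg F_v}+F_v(0)^{-1}\big)\pmod{a\OO_v[T]}.$$
Then \eqref{eq:compat} holds with $N=N_0$, and we apply the two lemmas with $b=1$.

Finally $nh(\alpha)=\hgt(P)$. The finite places contribute at most zero, so \eqref{eq:height} follows from Landau's bound for the Mahler measure by the $l_2$-norm.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:kappa} and 3$'$]
Let $\nu$ be $\infty$ or $p$, and let $w_0$ be the place of $\Q(\kappa)$ given by its inclusion in $\overline{\Q_\nu}$. Then $n_{w_0}=d_\nu/d$.

(a) Let $\alpha$ run through a strict small sequence. Let $P$ be its minimal polynomial over $\mathbb Z$, with leading coefficient $t\ge1$. For a place $w$ of $\Q(\kappa)$ put
$$\eta_w=\log^+|\kappa|_w-\frac{\log|P(\kappa)|_w}{\deg P}.$$
The product formula gives $\sum_wn_w\eta_w=h(\kappa)$, and the ultrametric inequality gives $\eta_w\ge0$ for finite $w$. If $w$ is infinite and corresponds to the conjugate $\kappa'\in\mathbb C$, then
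$$\frac{\log|P(\kappa')|}{\deg P}=h(\alpha)+A_\infty(\psi,\alpha),\qquad\psi(z)=\log|z-\kappa'|-\log^+|z|.$$
Apply Theorem \ref{thm:Bilu} to the bounded continuous function $\max\{\psi,-B\}$ and let $B\to\infty$. This gives $\liminf\eta_w\ge0$. It follows that $-o(1)\le n_{w_0}\eta_{w_0}\le h(\kappa)+o(1)$. Since $|\log|t|_\nu|\le\log t\le h(\alpha)\deg P$, we have
$$A_\nu(\varphi_\kappa,\alpha)=\frac{\log|P(\kappa)/t|_\nu}{\deg P}=\log^+|\kappa|_\nu-\eta_{w_0}+o(1),$$
which proves (a).

(b) Take $K=\Q$, $r=1$, $\kappa_1=\kappa$ and $\Sigma=\emptyset$. Let $S_1$ consist of $w_0$ and the infinite places. Put $\delta_{1,w_0}=\log^+|\kappa|_\nu-\lambda$ and $\delta_{1,w}=0$ otherwise. Since $\lambda\in I_\nu(\kappa)$, these numbers are nonnegative and satisfy \eqref{eq:budget}. A root $\alpha_n$ of the polynomial in Proposition \ref{pr:one} has
$$A_\nu(\varphi_\kappa,\alpha_n)=\frac1n\log|P(\kappa)/b|_\nu=\lambda+O(1/n).$$
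Its minimal polynomial is $P$ divided by its content, and its height is bounded by \eqref{eq:height}. If $\nu=\infty$ or $|\kappa|_\nu=1$, we take $b=1$, and $\alpha_n$ is a unit.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
We begin with part (a). Part (b) then takes three steps: polynomials on a torus, principal divisors on $X$, and arbitrary Cartier divisors.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Lift the sequence to a resolution $\pi:X'\to X$. For each prime divisor $D'$ of $X'$ give $\OO(D')$ an adelic metric which comes from a model and is smooth at the infinite places. Its Green functions $\varphi_{D',v}$ are bounded below, and nonnegative for almost all $v$. After adding constants, all of them are nonnegative. By (F3), (F2) and the projection formula,
\begin{equation}\label{eq:total}
\lim_{k\to\infty}\sum_vn_vA_v(\varphi_{D',v},x_k)=\beta(\pi_*D')+\sum_vn_v\int\varphi_{D',v}\,d\mu'_v.
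\end{equation}
So each sequence $A_v(\varphi_{D',v},x_k)$ is bounded. There are countably many pairs $(D',v)$, so after passing to a subsequence all these sequences converge. Write the limits as $\int\varphi_{D',v}\,d\mu'_v+\delta_v(D')$.

Equidistribution for $\min\{\varphi_{D',v},B\}$, with $B\to\infty$, gives $\delta_v(D')\ge0$. Fatou's lemma and \eqref{eq:total} give $\sum_vn_v\delta_v(D')\le\beta(\pi_*D')$. In particular $\delta_v(D')=0$ if $D'$ is exceptional. The other $D'$ correspond to the prime divisors of $X$ and define an admissible family.

The pull-back of a Green function for $E$ differs from $\sum_{D'}\ord_{D'}(\pi^*E)\varphi_{D',v}$ by a continuous function. Hence \eqref{eq:defect} follows from (F3).
\end{proof}

\begin{proposition}\label{pr:torus}
Let $R_1,\dots,R_r\in K[T_1,\dots,T_M]$ be nonzero and pairwise coprime. Let $S$ be a finite set of places, and let $\theta_{i,v}\ge0$ satisfy $\sum_{v\in S}n_v\theta_{i,v}\le1$ for each $i$. Let $Y\to U$ be as in Lemma \ref{lem:Hilbert} and let $\epsilon>0$. Then there is $u\in U(\overline K)$ such that $h(u)\le\epsilon$, the fibre $Y_u$ is irreducible over $K(u)$, and
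$$\big|A_v(\log|R_i|_v,u)-m_v(R_i)+\theta_{i,v}\hgt(R_i)\big|\le\epsilon\qquad\text{for all $i$ and all }v\in S.$$
\end{proposition}
\begin{proof}
Take $\Sigma$ and $\Omega_q$ from Lemma \ref{lem:Hilbert}, avoiding the residue characteristics in $S$. We may assume that each $\Omega_q$ is a product of open subsets of $\OO_q^\times$. Fix an integer $B$ larger than all $\deg R_i$ and put $\gamma(T)=(T,T^B,\dots,T^{B^{M-1}})$. Distinct monomials of $R_i$ stay distinct after substituting $\gamma(T)$. Our point will be a coordinatewise product $u=c\gamma(\alpha)$.

\emph{Step 1: candidates for $c$.} Apply Proposition \ref{pr:one} to the single number $1$, with no finite places in $S_1$. This gives a unit $c_1$, of arbitrarily large degree and small height, with a conjugate in the first factor of each $\Omega_q$. These conjugates define places of $K(c_1)$ with completion $K_q$. Repeat the construction over $K(c_1)$ with these places and the second factors, and so on.

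For each $k$ we obtain a point $c=(c_1,\dots,c_M)$ with unit coordinates and $h(c)\le1/k$, together with $K$-embeddings $\sigma_q:K(c)\to K_q$ such that $\sigma_q(c)\in\Omega_q$. We take each $c_j$ of degree greater than $k$ over $K(c_1,\dots,c_{j-1})$. Then $c$ lies on no hypersurface over $K$ of degree at most $k$. So these points form a generic small sequence.

\emph{Step 2: the choice of $c$.} Put $K'=K(c)$ and $F_i(T)=R_i(c\gamma(T))\in K'[T]$. The set $W$ of points of $\Gm^M$ at which two of the $R_i$ vanish has codimension at least two. So $W\cdot\gamma(\Gm)$ is not Zariski dense. For large $k$ it does not contain $c$, and then no two $F_i$ have a common nonzero root.

Let $\overline m_v(F_i)$ be the average of $m_v(\sigma F_i)$ over the $K$-embeddings $\sigma:K'\to\overline{K_v}$. For finite $v$ it equals $m_v(R_i)$, since the coefficients of $F_i$ are those of $R_i$ multiplied by units. For infinite $v$ it equals $A_v(\psi,c)$, where $\psi(z)=m_v(R_i(z\gamma(T)))$ for $z\in(\mathbb C^\times)^M$.

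The leading coefficient of $R_i(z\gamma(T))$ is a monomial in $z$. Thus $\psi$ is continuous, and $|\psi|\ll1+\tau$ with $\tau(z)=\sum_j|\log|z_j||$. So $\psi$ is the sum of a compactly supported continuous function and a function which is $O(\tau)$. We have $A_v(\tau,c)\le2h(c)/n_v\to0$. By equidistribution on $\Gm^M$, a special case of (F3), the averages $A_v(\psi,c)$ tend to the mean of $\psi$ on the unit torus. This mean is $m_v(R_i)$, by Fubini's theorem and translation invariance.

Let $h_i$ be the sum of the heights of the roots of $F_i$, with multiplicity. Then $h_i=\sum_vn_v\overline m_v(F_i)\to\hgt(R_i)$. We now fix $c\notin W\cdot\gamma(\Gm)$ with $h(c)\le\epsilon/2$ such that, for all $i$ and all $v\in S$,
\begin{equation}\label{eq:choicec}
\big|\overline m_v(F_i)-\theta_{i,v}h_i-m_v(R_i)+\theta_{i,v}\hgt(R_i)\big|\le\epsilon/2.
\end{equation}

\emph{Step 3: the choice of $\alpha$.} We apply Proposition \ref{pr:one} over $K'$ to representatives of the $K'$-conjugacy classes of nonzero roots of the $F_i$ (or to the number $1$, if there are none). Such a root $\kappa$ belongs to a unique $F_i$. At each place $w$ of $K'(\kappa)$ above $v\in S$ we prescribe $\delta_{\kappa,w}=\theta_{i,v}h(\kappa)$. Since $\sum_{w\mid v}n_w=n_v$, condition \eqref{eq:budget} holds. At the place of $K'$ given by $\sigma_q$ we prescribe the open set $\{t\in\OO_q^\times:\sigma_q(c)\gamma(t)\in\Omega_q\}$, which contains $1$.

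Let $P$ be the resulting polynomial of degree $n$, let $\alpha$ be a root, and put $u=c\gamma(\alpha)$. By Lemma \ref{lem:Hilbert}, $u\in U$ and $Y_u$ is irreducible over $K(u)$. By \eqref{eq:height}, $h(u)\le\epsilon$ for large $n$.

Let $v\in S$, let $\sigma:K'\to\overline{K_v}$ be a $K$-embedding, and let $\kappa'$ be a root of $\sigma F_i$. Then
$$\frac1n\sum_{\alpha':(\sigma P)(\alpha')=0}\log|\alpha'-\kappa'|_v=\frac1n\log|(\sigma P)(\kappa')/b|_v=\log^+|\kappa'|_v-\theta_{i,v}h(\kappa')+O(1/n).$$
For $\kappa'\ne0$ this holds because $P$ is adapted, and for $\kappa'=0$ because $P(0)=b$. Sum over the roots $\kappa'$ with multiplicity, add the logarithm of the absolute value of the leading coefficient of $\sigma F_i$, and average over $\sigma$. As $R_i(u)=F_i(\alpha)$, we get
$$A_v(\log|R_i|_v,u)=\overline m_v(F_i)-\theta_{i,v}h_i+O(1/n).$$
For large $n$ we conclude by \eqref{eq:choicec}.
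\end{proof}

To pass from tori to $X$ we use the following consequence of Zhang's theory of arithmetic ampleness. It is proved in the appendix.

\begin{lemma}\label{lem:embed}
For every $\epsilon>0$ there is $N$ such that, for arbitrarily large $\ell$, there are nonzero sections $s_0,\dots,s_N\in H^0(X,L^{\otimes\ell})$ which define a closed immersion $\iota:X\to\mathbb P^N$ and satisfy
$$\sum_vn_v\sup_{X_v^{\rm an}}\big|\log\max_i\|s_i\|_v\big|\le\epsilon\ell.$$
\end{lemma}

The inequality says that the metric on $L$ induced by $\iota^*\overline{\OO(1)}$ is at distance at most $\epsilon$ from that of $\Lb$.

\begin{lemma}\label{lem:principal}
For every admissible $\delta$ there is a generic small sequence $(x_k)$ such that
$$\lim_{k\to\infty}A_v(\log|f|_v,x_k)=\int\log|f|_v\,d\mu_v-\delta_v(\dv f)\qquad\text{for all $v$ and all }f\in K(X)^\times.$$
\end{lemma}
\begin{proof}
\emph{Step 1: Chow forms.} This step does not involve $\delta$. For $k\in\mathbb N$ take an embedding $\iota$ from Lemma \ref{lem:embed} with $\epsilon=1/k$ and $\ell\ge k(c(N)+N)$, where $c(N)$ is the constant in (F4). We mostly suppress $k$ from the notation. Put $\Delta=\deg\iota(X)=\ell^g\deg_LX$ and $M=g(N+1)$, and consider
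$$V=\Big\{(x,u)\in X\times\mathbb A^M:\ \sum_{i=0}^Nu_{ji}s_i(x)=0\text{ for }j=1,\dots,g\Big\}.$$
This is a vector bundle of rank $gN$ over $X$, hence a normal variety of dimension $M$. The projection $p:V\to\mathbb A^M$ is proper and generically finite of degree $\Delta$.

For a prime divisor $D$ of $X$ let $V_D$ be its preimage in $V$. The hypersurface $p(V_D)$ is defined by the Chow form $R_D$ of $\iota(D)$. These forms are irreducible over $K$ and pairwise coprime. The map $V_D\to p(V_D)$ is birational, because $g$ general hyperplanes through a point of $\iota(D)$ have no other common point on $\iota(D)$. Since $\deg\iota(D)=\ell^{g-1}\deg_LD$, facts (F1) and (F4) show that $\beta_k(D)=\hgt(R_D)/\Delta$ satisfies
\begin{equation}\label{eq:beta}
|\beta_k(D)-\beta(D)|\le\frac{(g+1)\deg_LD}{k\deg_LX}.
\end{equation}

For $f\in K(X)^\times$ let $\mathcal Nf$ be its norm from $K(V)$ to $K(\mathbb A^M)$. We have $\dv\mathcal Nf=p_*\sum_D\ord_D(f)V_D$ by Proposition 1.4 of \cite{Ful}. Therefore
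\begin{equation}\label{eq:norm}
\mathcal Nf=c_f\prod_DR_D^{\ord_D(f)}\qquad\text{with }c_f\in K^\times.
\end{equation}
We put $J_{v,k}(f)=m_v(\mathcal Nf)/\Delta$.

\emph{Step 2: the points.} Exhaust the places of $K$ and the countable set $K(X)^\times$ by increasing finite sets $S_k$ and $\mathcal F_k$, and enumerate the prime divisors of $X$. Let $X_k$ be the complement of the first $k$ prime divisors and of the zeros and poles of the $f\in\mathcal F_k$. Choose a nonempty open $U\subseteq\Gm^M$ such that $Y=p^{-1}(U)$ is finite \'etale over $U$ and projects into $X_k$.

Put $\theta_{D,v}=\delta_v(D)/\beta(D)$ if $\beta(D)>0$, and $\theta_{D,v}=0$ otherwise. Apply Proposition \ref{pr:torus} to $S_k$, to these numbers, and to the forms $R_D$ occurring in \eqref{eq:norm} for $f\in\mathcal F_k$. Let $u$ be the resulting point and choose $(x_k,u)\in Y(\overline K)$. The sequence $(x_k)$ is generic, since $x_k\in X_k$.

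The fibre $Y_u$ consists of the $\Delta$ conjugates of $x_k$ over $K(u)$. For $f\in\mathcal F_k$, the product of the values of $f$ at these conjugates is $(\mathcal Nf)(u)$. Hence $\Delta A_v(\log|f|_v,x_k)=A_v(\log|\mathcal Nf|_v,u)$. We take the error in Proposition \ref{pr:torus} so small that $h(u)\le1$ and
$$\Big|A_v(\log|f|_v,x_k)-J_{v,k}(f)+\sum_D\ord_D(f)\theta_{D,v}\beta_k(D)\Big|\le\frac1k\qquad(v\in S_k,\ f\in\mathcal F_k).$$
By \eqref{eq:beta} we obtain, for every fixed $v$ and $f$,
\begin{equation}\label{eq:J}
A_v(\log|f|_v,x_k)=J_{v,k}(f)-\delta_v(\dv f)+o(1).
\end{equation}

\emph{Step 3: the points are small.} Over $K(u)$, cut $\iota(X)$ successively by the $g$ hyperplanes given by $u$. Each intersection is proper, since the last one is finite, and each resulting cycle has degree $\Delta$. The last cycle is the Galois orbit of $\iota(x_k)$ over $K(u)$. The weighted sum of the logarithmic supremum norms of the $j$-th linear form is at most $\sum_ih(u_{ji})+\log(N+1)$. So $g$ applications of (F2) give
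$$\Delta\, h_{\overline{\OO(1)}}(\iota(x_k))\le(\overline{\OO(1)}^{g+1}\cdot\iota(X))+\Delta\big(1+g\log(N+1)\big).$$
By (F1) the first term on the right is at most $(g+1)\ell\Delta/k$. Consequently
$$0\le h_{\Lb}(x_k)\le\frac1k+\frac{h_{\overline{\OO(1)}}(\iota(x_k))}\ell\le\frac{2g+3}k.$$

\emph{Step 4: the limit of $J_{v,k}(f)$.} By \eqref{eq:J} it remains to prove that $J_{v,k}(f)\to\int\log|f|_v\,d\mu_v$. This assertion does not involve $\delta$, so we may test it with any admissible family. Fix $v$ and $f$, and let $Z$ be the divisor of zeros of $f$. Take $\delta_v(D)=\beta(D)/n_v$ for the components $D$ of $Z$, and let all other entries be zero. Steps 2 and 3 give a generic small sequence $(x'_k)$ with
$$A_v(\log|f|_v,x'_k)=J_{v,k}(f)-\beta(Z)/n_v+o(1).$$
Every admissible $\delta'$ satisfies $\delta'_v(\dv f)\le\beta(Z)/n_v$. So Theorem \ref{thm:main}(a), applied to arbitrary subsequences, shows that the lower limit of the left side is at least $\int\log|f|_v\,d\mu_v-\beta(Z)/n_v$. Hence $\liminf J_{v,k}(f)\ge\int\log|f|_v\,d\mu_v$. The same inequality for $1/f$ bounds the upper limit.
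\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Suppose first that $\delta$ vanishes outside a finite set $\mathcal D$ of prime divisors. By part (a), the sequence from Lemma \ref{lem:principal} has a subsequence with some admissible defect $\delta'$. Fix $v$. The difference $\chi=\delta'_v-\delta_v$ vanishes on principal divisors, so it defines a homomorphism $\mathrm{Pic}(X)\to\mathbb R$. We must show that this homomorphism is zero.

Every very ample class contains an effective divisor with no component in $\mathcal D$. So $\chi\ge0$ on ample classes. On the other hand, by (F2) and $(\Lb^{g+1}\cdot X)=0$, the section $s_0$ in Lemma \ref{lem:embed} satisfies $\beta(\dv s_0)\le\epsilon\ell$. Hence
$$\ell\chi(L)\le\delta'_v(\dv s_0)\le\epsilon\ell/n_v.$$
As $\epsilon$ is arbitrary, $\chi(L)=0$. For any Cartier divisor $E$, both classes $jL\pm E$ are ample for large $j$. Thus $\pm\chi(E)\ge0$, and the subsequence has defect $\delta$.

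For general $\delta$, let $\delta^{(k)}$ agree with $\delta$ on the first $k$ prime divisors and vanish on the others. Enumerate the pairs $(E,v)$ and fix one Green function for each. From a sequence with defect $\delta^{(k)}$ choose a point $x_k$ of height at most $1/k$, outside the first $k$ prime divisors, whose averages for the first $k$ pairs are within $1/k$ of their limits. Then $(x_k)$ is generic and small, and it satisfies \eqref{eq:defect} for the chosen Green functions. Any other Green function differs from a chosen one by a continuous function, so (F3) completes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:CLT} and \ref{cor:Mahler}]
For admissible $\delta$ and effective $E$ we have $0\le\delta_v(E)\le\beta(E)/n_v$. Every value occurs: take $\delta_v(D)=\theta\beta(D)/n_v$ with $\theta\in[0,1]$, and zero at the other places. So Theorem \ref{thm:main} implies Corollary \ref{cor:CLT}.

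For Corollary \ref{cor:Mahler} take $X=\mathbb P^g_\Q$ with the Weil height. Then $\int\log|P|_\nu\,d\mu_\nu=m_\nu(P)$, which is $m(P)$ for $\nu=\infty$ and zero otherwise. By (F2), $\beta$ takes the value $m(P)$ on the divisor of zeros of $P$ and vanishes on the hyperplane at infinity. Hence $\delta_\nu(\dv P)$ ranges exactly over $[0,m(P)]$.
\end{proof}

\appendix
\section{Approximation by Weil heights}
We use two results of Moriwaki \cite{Mor}. They extend work of Zhang \cite{Zh1} to singular varieties and continuous metrics.
\begin{enumerate}
\item[(M1)] (Theorem 0.2.) Let $H$ be an ample line bundle with a continuous semipositive metric on a complex projective variety, and let $\epsilon>0$. For all sufficiently divisible $\ell$ and every point $x$, there is a nonzero section $t$ of $H^{\otimes\ell}$ with $\sup\|t\|\le\exp(\epsilon\ell)\|t(x)\|$.
\item[(M2)] (Corollary 5.1.) Let $\mathcal L$ be a relatively ample line bundle on a projective flat integral scheme over $\mathbb Z$, with a continuous semipositive metric invariant under complex conjugation. Suppose that every horizontal integral closed subscheme has positive height. Then the sections of each large power of $\mathcal L$ have a $\mathbb Z$-basis with supremum norms less than $1$.
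\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:embed}]
It suffices to obtain the bound $6\epsilon\ell$. By the definition of semipositivity, the metrics at the finite places are approximated by those of a relatively nef model of a power of $L$. After passing to a dominating model, some power of $L$ also has a relatively ample extension. Adding it to a large multiple of the nef model, we get a relatively ample model $(\mathcal X,\mathcal L)$ of some $L^{\otimes\ell_0}$ which still approximates the metrics. Keeping the given metrics at the infinite places, we obtain $\Lb'$ at distance at most $\epsilon$ from $\Lb$.

If we multiply the metrics of $\Lb'$ at the infinite places by $\exp(-2\epsilon)$, all points have height at least $\epsilon$. By (F1) all subvarieties then have positive height. Let $\ell$ be large and sufficiently divisible. By (M2), the lattice $\Lambda=H^0(\mathcal X,\mathcal L^{\otimes\ell/\ell_0})$ has a basis whose supremum norms, for the original metrics at the infinite places, are at most $\exp(2\epsilon\ell)$.

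Let $s_0,\dots,s_N$ be all the nonzero elements of $\Lambda$ whose supremum norms at the infinite places are at most $2\exp(4\epsilon\ell)$. They include a basis. So they generate $\mathcal L^{\otimes\ell/\ell_0}$ and define a closed immersion of $X$. In particular $\max_i\|s_i\|'_v=1$ at every finite place, and the finite places contribute at most $\epsilon\ell$ to the sum in the lemma.

Let $v$ be infinite and $x\in X_v^{\rm an}$. By (M1) there is a section $t$ over $K_v$ with $\sup\|t\|_v\le\exp(4\epsilon\ell)$ and $\|t(x)\|_v\ge\frac12\exp(3\epsilon\ell)$; for real $v$ take the real or the imaginary part of a complex section. View $t$ as an element of $\Lambda\otimes\mathbb R$ which vanishes at the other infinite places, and round its coordinates in our basis. The rank of $\Lambda$ is $O(\ell^g)$, so for large $\ell$ the rounding error has supremum norm at most $\frac14\exp(3\epsilon\ell)$. The rounded section is one of the $s_i$ and has norm at least $1$ at $x$. Thus
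$$0\le\log\max_i\|s_i(x)\|_v\le4\epsilon\ell+\log2\le5\epsilon\ell.$$
This proves the bound for one pair $(\ell,N)$.

Finally, for any $k\ge2$ replace the $s_i$ by the $(N+1)^2$ sections $s_i^{k-1}s_j$ of $L^{\otimes k\ell}$. They still define a closed immersion, since their quotients include all $s_j/s_i$. The maximum of their norms is $\max_i\|s_i\|_v^k$. So the bound persists with $k\ell$ in place of $\ell$, while the number of sections does not depend on $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ATZ} S. Akiyama, J. M. Thuswaldner and T. Za\"imi, \textit{Characterization of the numbers which satisfy the height reducing property}, arXiv:1402.1586, 2014
\bibitem{Aut2} P. Autissier, \textit{Points entiers et th\'eor\`emes de Bertini arithm\'etiques}, Ann. Inst. Fourier 51, pp. 1507--1523, 2001
\bibitem{Aut} P. Autissier, \textit{Sur une question d'\'equir\'epartition de nombres alg\'ebriques}, C. R. Math. Acad. Sci. Paris 342, pp. 639--641, 2006
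\bibitem{BM} R. Baker and D. Masser, \textit{Galois distribution on tori -- a refinement, examples, and applications}, Int. Math. Res. Not., 2022
\bibitem{Bal} F. Balla\"y, \textit{Arithmetic Okounkov bodies and positivity of adelic Cartier divisors}, arXiv:2203.06135, 2022
\bibitem{BS} F. Balla\"y and M. Sombra, \textit{Approximation of adelic divisors and equidistribution of small points}, arXiv:2407.14978, 2024
\bibitem{Bilu} Y. Bilu, \textit{Limit distribution of small points on algebraic tori}, Duke Math. J. 89, pp. 465--476, 1997
\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \textit{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. 7, pp. 903--1027, 1994
\bibitem{Cas} J. W. S. Cassels, \textit{Global fields}, in: Algebraic Number Theory, pp. 42--84, Academic Press, 1967
\bibitem{CLT} A. Chambert-Loir and A. Thuillier, \textit{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59, pp. 977--1014, 2009
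\bibitem{Eke} T. Ekedahl, \textit{An effective version of Hilbert's irreducibility theorem}, in: S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990
\bibitem{FS} M. Fekete and G. Szeg\H o, \textit{On algebraic equations with integral coefficients whose roots belong to a given point set}, Math. Z. 63, pp. 158--172, 1955
\bibitem{Ful} W. Fulton, \textit{Intersection Theory}, second edition, Springer, 1998
\bibitem{JLS} R. de Jong, J. Laga and F. Shokrieh, \textit{On logarithmic equidistribution of torsion points on abelian varieties}, arXiv:2611.35871, 2026
\bibitem{Mor} A. Moriwaki, \textit{Semiample invertible sheaves with semipositive continuous hermitian metrics}, arXiv:1409.8533, 2014
\bibitem{QY} B. Qu and C. Yang, \textit{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505, 2026
\bibitem{Sch} G. Schefer, \textit{A note on logarithmic equidistribution}, arXiv preprint, 2023
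\bibitem{Yuan} X. Yuan, \textit{Big line bundles over arithmetic varieties}, Invent. Math. 173, pp. 603--649, 2008
\bibitem{Zh1} S. Zhang, \textit{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8, pp. 187--221, 1995
\bibitem{Zh2} S. Zhang, \textit{Small points and adelic metrics}, J. Algebraic Geom. 4, pp. 281--300, 1995
\end{thebibliography}
\end{document}
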